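# Large perturbations and sharp decay rates for strong rarefaction waves of a parabolic–hyperbolic chemotaxis system

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu and Li proved that rarefaction waves of $n_t-(nq)_x=n_{xx}$, $q_t=n_x$ are asymptotically stable under small $H^1$ perturbations, without a rate. We prove stability for a class of large perturbations, with no restriction on the size of their derivatives and with initial vacuum allowed. For waves of any strength, these solutions converge uniformly at the rate $t^{-1/3}$, and the exponent is optimal. For localized perturbations the rate is $\sqrt{(\log t)/t}$. For a single wave, this is the exact order of the error of every such localized solution.

## 1. Introduction

### 1.1 Setting

We study $U=(n,q)$ solving
$$
n_t-(nq)_x=n_{xx},\qquad q_t-n_x=0,\qquad U(\cdot,0)=U_0=(n_0,q_0),\qquad x\in\mathbb R. \tag{1.1}
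$$
For $n>0$, the characteristic speeds $\lambda_1<0<\lambda_2$ are the roots of $\lambda^2+q\lambda-n=0$. Throughout, $\{i,j\}=\{1,2\}$.

Let $\gamma_i:[w_i^-,w_i^+]\to\{n>0\}$ be $i$-rarefaction arcs, parametrized by $\lambda_i(\gamma_i(w))=w$. The arc $\gamma_1$ runs from $U_-$ to $U_m$, and $\gamma_2$ runs from $U_m$ to $U_+$. Put $\delta_i=w_i^+-w_i^-\ge0$ and $\delta=\delta_1+\delta_2$. Either wave may be absent. Fix a compact set $\mathcal K\subset\{n>0\}$ containing both arcs. The inviscid Riemann solution is
$$
U^r=\gamma_1(w_1^r)+\gamma_2(w_2^r)-U_m,\qquad w_i^r=\min\{\max\{x/t,w_i^-\},w_i^+\}.
$$

We use the smooth profile of [1], which follows [2]. Fix $\theta>3/2$ and $0<\varepsilon\le1$. Let $w_i$ solve $w_t+ww_x=0$ with
$$
w_i(x,0)=w_i^-+\delta_ik_\theta\int_{-\infty}^{\varepsilon(x-x_i)}\frac{dy}{(1+y^2)^{\theta}},\qquad x_i=\frac{(-1)^i}{\varepsilon^{2}},\qquad k_\theta^{-1}=\int_{\mathbb R}\frac{dy}{(1+y^2)^{\theta}}.
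$$
For a single wave the shift $x_i$ is just a translation and may be dropped. Define
$$
\hat U=(N,Q)=\gamma_1(w_1)+\gamma_2(w_2)-U_m,\qquad W=(\phi,\psi)=U-\hat U,
$$
$$
\sigma(t)=\|U(t)-U^r(t)\|_{L^\infty}.
$$
A subscript $0$ denotes the value at $t=0$.

### 1.2 Previous results

Liu and Li [1] proved that $\sigma(t)\to0$ for waves of any strength, provided $\varepsilon$ and $\|W_0\|_{H^1}$ are small. To my knowledge, this is the only stability theorem for rarefaction waves of (1.1). Large perturbations have been treated for constant states [3] and for weak shocks [4].

Rates are known for weak rarefaction waves of other systems.

* For isentropic Navier–Stokes and small $H^2$ perturbations, He, Huang, Liu and Xu [5] obtained $t^{-1/8}$ in $L^4$ and $t^{-1/6}$ in $L^\infty$.
* For systems with identity viscosity and small $H^2$ perturbations, the same authors [6] obtained the heat-equation rate $t^{-\frac14(1-2/p)}$ in $L^p$, for integers $p\ge3$.
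* For strictly parabolic systems and small localized perturbations, Szepessy and Zumbrun [7] obtained pointwise bounds; see also [8]. They identified transversal waves of mass $O(\log t)$ and amplitude $O(\sqrt{(\log t)/t})$.

### 1.3 New results

Let
$$
E_*=\int_{\mathbb R}\Big(n_0\log\frac{n_0}{N_0}-n_0+N_0+\frac{\psi_0^2}2\Big)dx .
$$

**Theorem 1 (large perturbations).** There is $c_0=c_0(\mathcal K,\theta)>0$ such that, if
$$
n_0\ge0,\qquad W_0\in H^1,\qquad \delta\varepsilon(1+E_*)^2\le c_0, \tag{1.2}
$$
then (1.1) has a unique global solution with
$$
W\in C_b([0,\infty);H^1),\qquad W_x,\ n_{xx}\in L^2(0,\infty;L^2).
$$
Moreover, $n>0$ for $t>0$, and $\sigma(t)\to0$.

Since $E_*\le C\|W_0\|_{L^2}^2$, the last condition in (1.2) holds whenever
$$
1+\|W_0\|_{L^2}\le c(\delta\varepsilon)^{-1/4}.
$$
Thus Theorem 1 contains both main theorems of [1], and their small $H^1$ ball becomes an $L^2$ ball whose radius tends to infinity as $\varepsilon\to0$. With $\varepsilon=1$, it covers perturbations of any size of sufficiently weak waves.

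**Theorem 2 (optimal exponent for $H^1$ data).** Under (1.2),
$$
\sigma(t)\le Ct^{-1/3}\qquad(t\ge1).
$$
For every profile with $\delta\varepsilon<c_0$, there are data satisfying (1.2), with $\|W_0\|_{H^1}$ arbitrarily small, such that $\limsup_{t\to\infty}t^\alpha\sigma(t)=\infty$ for all $\alpha>1/3$.

Interpolation gives the rate $t^{-\frac13(1-2/p)}$ in $L^p$ for $p>2$, which is faster than the heat-equation rate.

**Theorem 3 (localized data).** Assume (1.2) and $|x|^{1/2}W_0\in L^2$, with no restriction on the size of this norm.

(a) $\sigma(t)\le C\sqrt{(\log t)/t}$ for $t\ge2$.

(b) If $\delta>0$, then $\limsup_{t\to\infty} t^{1/2}\sigma(t)>0$.

(c) If exactly one of $\delta_1,\delta_2$ is positive, then for all large $t$,
$$
c\sqrt{\frac{\log t}{t}}\le\sigma(t)\le C\sqrt{\frac{\log t}{t}}.
$$

The positive constants in Theorems 2 and 3 depend on the solution. I do not settle whether the last condition in (1.2) can be removed, or whether the logarithm is necessary for two waves.

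The main new tool is Lemma 7, a one-sided gradient estimate of Oleinik type [9] for this degenerate viscous system. Its error term is small enough to be absorbed.

**Notation.** We write $\|\cdot\|_p$ for the $L^p(\mathbb R)$ norm and $\|\cdot\|=\|\cdot\|_2$. Constants, including those implicit in $\lesssim$ and $O(\cdot)$, may depend on the solution and on $\varepsilon$, but not on $t$ or $T$. In Section 2 and Step 1 of Section 3, the letters $c,C$ depend only on $\mathcal K$ and $\theta$.

## 2. The profile

Set
$$
R=N_t-(NQ)_x-N_{xx},\qquad b(t)=\|R\|+\|R\|_\infty+\|N_{xx}\|+\|N_{xx}\|_\infty,
$$
$$
\mathcal I=w_{1x}(w_2-w_2^-)+w_{2x}(w_1^+-w_1).
$$
Parts (a) and (b) below are essentially in [1]. We include the proof because we need uniformity in $\delta$.

**Lemma 4.**

(a) We have $n_m\le N\le C$, $|Q|\le C$, and $|\hat U_x|+|\hat U_t|\le C\min\{\delta\varepsilon,1/t\}$. Moreover,
$$
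Q_t=N_x,\qquad Q_x\le0,\qquad N_t\le0,\qquad N_x^2\le N_tQ_x .
$$

(b) We have $\int_0^\infty b\,dt\le C$ and
$$
b\lesssim(1+t)^{-1-1/(4\theta)},\qquad \|w_{ixx}\|_1+\|w_{ix}\|^2\lesssim t^{-1},\qquad \|\mathcal I\|_1\lesssim t^{-2}.
$$

(c) If $f$ is smooth and $\Delta=f(w_i)-f(w_i^r)$, then $\|\Delta\|_1\lesssim1$. For $t\ge1$, we also have $\|\Delta\|_\infty\lesssim t^{-1/2}$ and $\|\Delta_x\|^2\lesssim t^{-3/2}$. In particular, these bounds hold for $\hat U-U^r$.

*Proof.* (a) Along $\gamma_i$,
$$
\frac{dq}{dw}=-\frac{w^2+n}{2w^2}<0,\qquad \frac{dn}{dw}=-w\frac{dq}{dw}.
$$
Hence $(N_i,Q_i)=\gamma_i(w_i)$ satisfies $N_i\ge n_m$ and
$$
Q_{ix}\le0,\qquad N_{ix}=Q_{it}=-w_iQ_{ix},\qquad N_{it}=w_i^2Q_{ix}.
$$
Sum over $i$ and use Cauchy–Schwarz. The derivative bound follows from the next formula.

(b) Write $w_{ix}(y,0)=\mu p(y)$, where $\mu=k_\theta\delta_i\varepsilon$, $0<p\le1$, and $|p'|\le2\theta p^{1+1/(2\theta)}$. Along the characteristic from $y$,
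$$
w_{ix}=\frac{\mu p}{1+\mu tp}\le\frac{\mu}{1+\mu t},\qquad
|w_{ixx}|=\frac{\mu|p'|}{(1+\mu tp)^3}\le \frac{C\mu}{(1+\mu t)^{1+1/(2\theta)}}.
$$
Also $\|w_{ix}\|_1=\delta_i$, and unimodality gives $\|w_{ixx}\|_1=2\|w_{ix}\|_\infty$. So the $L^2$ and $L^\infty$ norms of $w_{ixx}$ and $w_{ix}^2$ are at most $C\mu(1+\mu t)^{-1-1/(4\theta)}$, whose time integral is at most $C$.

Next,
$$
|N_t-(NQ)_x|=\big|\partial_x[(N_1-n_m)(Q_2-q_m)+(N_2-n_m)(Q_1-q_m)]\big|\le C\mathcal I.
$$
For $x\le0$, the foot $y$ of the $2$-characteristic satisfies $\varepsilon(y-x_2)\le-(\varepsilon^{-1}+c\varepsilon t)$. Since $2\theta-1>2$, both $w_2-w_2^-$ and $w_{2x}$ are at most $C(\varepsilon^{-1}+\varepsilon t)^{-2}$ there. So is $\int_{-\infty}^0w_{2x}$. The half-line $x\ge0$ is symmetric. Thus
$$
\|\mathcal I\|_1+\|\mathcal I\|_\infty\le C(\varepsilon^{-1}+\varepsilon t)^{-2},
$$
and the time integral of this bound is $C$.

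(c) By $L^1$ contraction for Burgers' equation, $\|w_i-w_i^r\|_1\lesssim1$. The difference is $1/t$-Lipschitz, so it is $O(t^{-1/2})$. Expanding the square gives
$$
\|w_{ix}-w^r_{ix}\|^2\le\frac2t\big(\delta_i-w_i(w_i^+t,t)+w_i(w_i^-t,t)\big)\lesssim t^{-3/2}.
$$
The chain rule gives the claim for general $f$. ∎

## 3. Proof of Theorem 1

The perturbation solves
$$
\phi_t=\phi_{xx}+(n\psi+Q\phi)_x-R,\qquad \psi_t=\phi_x. \tag{3.1}
$$
The standard contraction argument gives a unique local solution with $W\in C_tH^1$ and $\phi\in L^2_tH^2$. It continues as long as $\|W\|_{H^1}$ is bounded.

The equation $n_t=(n_x+qn)_x$ has bounded drift. The maximum principle and Harnack's inequality give $n>0$ for $t>0$. Since $n\to n_\pm$ as $x\to\pm\infty$, locally uniformly in $t$, the density has a positive lower bound on compact intervals of positive times. This justifies the entropy computation below. The entropy is continuous at $t=0$.

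**Step 1: weighted relative entropy.** We use the weight $N$, as in the quadratic estimate of [1], but apply it to the full relative entropy, in the spirit of [4]. Put
$$
y=n/N,\qquad s=\sqrt y-1,\qquad h=N(y\log y-y+1)\ge Ns^2,
$$
$$
E=\int N\big(h+\tfrac12\psi^2\big),\qquad D=\|s_x\|^2,\qquad G=\int|Q_x|h.
$$
From $dh=\log y\,dn-(y-1)\,dN$ we obtain
$$
\big(h+\tfrac12\psi^2\big)_t-(qh+\phi\psi)_x-h_{xx}+4Ns_x^2=\frac{N_x}{N}\phi\psi-\frac{\phi R}{N}. \tag{3.2}
$$
Multiply by $N$ and integrate. The terms $N_x\phi\psi$ cancel. Since $N_t-QN_x=NQ_x+N_{xx}+R$,
$$
E'+\int\Big(4N^2s_x^2+N|Q_x|h+\tfrac12|N_t|\psi^2\Big)=\int\big(-N_x\psi h+(2N_{xx}+R)h-\phi R\big).
$$
By Lemma 4(a),
$$
|N_x\psi h|\le\tfrac12|N_t|\psi^2+\tfrac12|Q_x|h^2.
$$
Where $h>N$ we have $h\le Cs^3$. Hence $h^2\le Nh+Cs^6$ everywhere. Furthermore,
$$
\|s\|_\infty^4\le\|s\|^2\|s_x\|^2\le CED,\qquad \int s^6\le CE^2D,\qquad |\phi|\le C(|s|+s^2).
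$$
Therefore
$$
E'+c(D+G)\le C\delta\varepsilon E^2D+Cb(1+E). \tag{3.3}
$$
As long as $C\delta\varepsilon E^2\le c/2$, Gronwall's inequality and Lemma 4(b) give $1+E\le C'(1+E_*)$, with $C'=C'(\mathcal K,\theta)$. Choose $c_0$ so that $CC'^2c_0\le c/4$. By continuity, on the whole existence interval,
$$
\sup E+\int(D+G)\,dt\lesssim1,\qquad \|s\|_\infty^4\lesssim D.
$$

**Step 2: large densities.** Let $k=4\sup N$. On $\{n>k\}$ we have $s\ge1$ and $n\lesssim s^2$. This set has bounded measure, so $\int_{n>k}q^2\lesssim1$. Testing (1.1) with $(n-k)_+$ gives
$$
\frac d{dt}\|(n-k)_+\|^2+\int_{n>k}n_x^2\le\int_{n>k}n^2q^2\lesssim\|s\|_\infty^4\lesssim D. \tag{3.4}
$$
On $\{n\le k\}$ we have $\phi^2\lesssim h$ and $\phi_x=2N\sqrt y\,s_x+N_x(y-1)$. On $\{n>k\}$ we have $N_x^2\lesssim|Q_x|h$. Thus
$$
\|\phi_x\|^2\lesssim D+G+\int_{n>k}n_x^2,
$$
and $\sup\|\phi\|^2+\int\|\phi_x\|^2dt\lesssim1$.

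**Step 3: the derivative of $\psi$.** As in [1], substitute $\phi_{xx}=\psi_{xt}$ in (3.1). With $\Xi=\int(\frac12\psi_x^2-\phi\psi_x)$,
$$
\Xi'+\int n\psi_x^2=\|\phi_x\|^2-\int\psi_x\big(\phi_x\psi+Q\phi_x+N_x\psi+Q_x\phi-R\big).
$$
Since $n+s^4\gtrsim1$, we have $\int n\psi_x^2\ge(c-CD)\|\psi_x\|^2$. Also $\|\psi\|_\infty^2\lesssim\|\psi_x\|$. Young's inequality gives
$$
\Xi'+c\|\psi_x\|^2\lesssim(D+\|\phi_x\|^2)(1+\|\psi_x\|^2)+(1+t)^{-2}. \tag{3.5}
$$
Because $\|\psi_x\|^2\le4\Xi+4\|\phi\|^2$, Gronwall's inequality bounds $\sup\|\psi_x\|^2+\int\|\psi_x\|^2dt$.

**Step 4: conclusion.** Using $\|n\|_\infty^2\lesssim1+\|\phi_x\|$ and $\|\psi\|_{H^1}\lesssim1$,
$$
\frac d{dt}\|\phi_x\|^2+\|\phi_{xx}\|^2\le\|(n\psi+Q\phi)_x-R\|^2\lesssim\|W_x\|^2+(1+t)^{-2}.
$$
This gives global existence and the stated bounds.

Since $\frac d{dt}\|\psi_x\|^2=2\int\psi_x\phi_{xx}$, the derivative of the integrable function $\|W_x\|^2$ is bounded above by an integrable function. Hence $\|W_x\|\to0$ and $\|W\|_\infty\to0$. Lemma 4(c) gives $\sigma\to0$. ∎

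Integrating (3.3)–(3.5) over $[T,\infty)$, and using $\Xi(t)\to0$, also gives
$$
\int_T^\infty\|W_x\|^2dt\lesssim\|W(T)\|_{H^1}^2+T^{-1/(4\theta)}\qquad(T\ge1). \tag{3.6}
$$

## 4. Derivative estimates at large times

For large $T$, define
$$
\omega=T^{-1/2}+\sup_{[T/8,T]}\sigma,\qquad e=T^{-1/2}+\sup_{[T/8,T]}\|W\|_{H^1}^2,\qquad d=T^{-1/2}+\int_{T/8}^T\|W_x\|^2dt,
$$
$$
P=\omega^2d+e/T,\qquad B=\omega^2P+T^{-2}.
$$
By Theorem 1, $e\lesssim1$ and $\omega,d\to0$. Hence $P\lesssim\omega^2$. Also $\int_{T/8}^T\|U_x\|^2dt\lesssim1$.

The equation does not smooth $q$, so we use a filter. Let
$$
Jf(x)=\int_0^\infty \exp(-y)f(x-y)\,dy,\qquad \Lambda=\partial_xJ=1-J,\qquad \tilde U=J^2U.
$$
Both $J=(1+\partial_x)^{-1}$ and $\Lambda$ are bounded on every $L^p$. Plancherel's theorem gives $\|Jf\|_{H^1}=\|f\|$ and $\|\Lambda f\|_{H^1}=\|f_x\|$. Applying $1+\partial_x$ verifies
$$
J(fg)=Jf\,Jg+J(\Lambda f\,\Lambda g),\qquad [\Lambda,g]f=J(g_xJf). \tag{4.1}
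$$
The second identity implies
$$
[\Lambda^2,g]f=2J(g_xJ\Lambda f)+J^2(g_{xx}J^2f). \tag{4.2}
$$

**Lemma 5.** We have
$$
\sup_{[T/2,T]}\|U_x\|^2\lesssim P+T^{-1},\qquad \int_{T/2}^T\big(\|\Lambda U\|_4^4+\|\tilde U_{xxx}\|^2\big)dt\lesssim B.
$$
On $\mathbb R\times[T/2,T]$, the function $\tilde U_{xx}$ is the sum of a term with space-time $L^2$ norm $O(P^{1/2})$ and a term with space-time $L^1$ norm $O(1)$.

*Proof.* Work on $[T/8,T]$.

*A mollified wave.* Let a bar denote convolution in $x$ with an even, nonnegative, compactly supported mollifier of width $\sqrt T$. Put $\bar U=(\bar N,\bar Q)=\overline{U^r}$. The supremum and the total variation of $U^r_x$ are $O(1/T)$. Consequently,
$$
|\bar U_t|+\|\bar U_{xx}\|_1\lesssim T^{-1},\qquad |\partial_x^k\bar U|\lesssim T^{-(k+1)/2}\mathbf 1_{|x|\le CT}\quad(k\ge1).
$$
The difference $\bar U-U^r$ is $O(T^{-1/2})$ in $L^\infty$ and, by evenness, $O(1)$ in $L^1$. Its derivative is $O(T^{-1})$ in $L^\infty$ and $O(T^{-1/2})$ in $L^1$. By Lemma 4(c), $V=U-\bar U$ therefore satisfies
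$$
\|V\|_\infty\lesssim\omega,\qquad\|V\|^2\lesssim e,\qquad\int_{T/8}^T\|V_x\|^2dt\lesssim d .
$$

Let $\mathcal D=\bar N\bar Q-\overline{n^rq^r}+\bar N_x$. The difference of the first two terms is unchanged if constants are subtracted from $n^r$ and $q^r$. The oscillation of $U^r$ on the mollifier scale is $O(T^{-1/2})$. Hence $|\partial_x^k\mathcal D|\lesssim T^{-1-k/2}\mathbf 1_{|x|\le CT}$.

Outside $O(\sqrt T)$-neighbourhoods of the fan edges, the oscillation of $U_x^r$ on that scale is $O(T^{-3/2})$, and so $|\mathcal D_x|\lesssim T^{-2}$. It follows that
$$
\|\mathcal D_x\|^2\lesssim T^{-5/2},\qquad\|\mathcal D_{xx}\|^2\lesssim T^{-3}.
$$

*A linear estimate.* For $k=1,2$, the function $Y=\Lambda^kV$ solves
$$
Y_{1t}=Y_{1xx}+(\bar QY_1+\bar NY_2+f_k)_x,\qquad Y_{2t}=Y_{1x},
$$
$$
f_k=\Lambda^k(V_1V_2+\mathcal D)+[\Lambda^k,\bar Q]V_1+[\Lambda^k,\bar N]V_2 .
$$
Integration by parts gives
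$$
\begin{aligned}
&\frac d{dt}\int(Y_1^2+\bar NY_2^2)+2\|Y_{1x}\|^2=\int(\bar Q_xY_1^2+\bar N_tY_2^2-2f_kY_{1x}),\\
&\frac d{dt}\int(\tfrac12Y_{2x}^2-Y_1Y_{2x})+\int\bar NY_{2x}^2=\|Y_{1x}\|^2-\int Y_{2x}\big((\bar QY_1+f_k)_x+\bar N_xY_2\big),\\
&\frac d{dt}\|Y_{1x}\|^2\le\|(\bar QY_1+\bar NY_2+f_k)_x\|^2 .
\end{aligned}
$$
Add these with weights $K^2,K,1$, where $K$ is a large constant. We obtain an energy $\mathcal E_k$, comparable to $X_k:=\|\Lambda^kV\|_{H^1}^2$, such that
$$
\mathcal E_k'+X_{k+1}\lesssim T^{-1}X_k+\|f_k\|_{H^1}^2 .
$$
Here $X_1=\|V_x\|^2$, $X_2=\|(JV)_{xx}\|^2$, and $X_3=\|(J^2V)_{xxx}\|^2$.

*The nonlinear term.* Clearly $\|\Lambda(V_1V_2)\|_{H^1}^2\lesssim\omega^2X_1$. The inequality $\|g_x\|_4^2\le3\|g\|_\infty\|g_{xx}\|$, applied to the components of $JV$, gives
$$
\|\Lambda V\|_4^4\lesssim\omega^2X_2. \tag{4.3}
$$
By (4.1) and (4.3),
$$
\|\Lambda^2(V_1V_2)\|_{H^1}^2=\|(JV_1\,JV_2)_{xx}+\Lambda(\Lambda V_1\,\Lambda V_2)_x\|^2\lesssim\omega^2X_2 .
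$$
Using (4.1) and (4.2) for the commutators, we arrive at
$$
\mathcal E_1'+X_2\lesssim\omega^2X_1+eT^{-2},\qquad \mathcal E_2'+X_3\lesssim\omega^2X_2+T^{-2}X_1+T^{-3}.
$$

Integrate the first inequality from a time in $[T/8,T/4]$ at which $X_1\lesssim d/T$. This gives
$$
\sup_{[T/4,T]}X_1+\int_{T/4}^TX_2\,dt\lesssim P.
$$
Integrate the second from a time in $[T/4,T/2]$ at which $X_2\lesssim P/T$. This gives $\int_{T/2}^TX_3\,dt\lesssim B$. The lemma follows from (4.3), the bounds on $\bar U$, and $\tilde U_{xx}=\Lambda^2V+J^2\bar U_{xx}$. ∎

## 5. The one-sided estimate and Theorem 2

### 5.1 Diagonalizing the viscosity

Define Riemann coordinates by
$$
z_1+\mathrm i z_2=\big(\sqrt{\lambda_2}+\mathrm i\sqrt{-\lambda_1}\big)^3 .
$$
This is a diffeomorphism from $\{n>0\}$ onto an open sector. We regard functions of $U$ also as functions of $z$. Differentiation gives
$$
\nabla_U z_i=\frac{3(-1)^i}{2|\lambda_j|^{1/2}}(1,\lambda_j),\qquad \lambda_i':=\frac{\partial\lambda_i}{\partial z_i}=\frac{4|\lambda_i||\lambda_j|^{1/2}}{3(\lambda_2-\lambda_1)^2}>0.
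$$
The vector $(1,\lambda_j)$ is a left eigenvector for $\lambda_i$, and $z_j$ is constant on $\gamma_i$. Lax's integrating factor [10] is, for this system,
$$
H_i=|\lambda_j|^{1/4}(\lambda_2-\lambda_1)^{-1/2},\qquad (\lambda_i-\lambda_j)\partial_{z_j}H_i+H_i\partial_{z_j}\lambda_i=0. \tag{5.1}
$$
Put
$$
\beta_i=\frac{\lambda_i}{\lambda_i-\lambda_j}>0,\qquad Z_i=z_i(\tilde U)+\big[(\beta_i-1)\partial_nz_i\big](\tilde U)\,\tilde q_x .
$$
Gradient corrections of Riemann invariants also appear in [5]. The coefficient here is chosen to cancel the cross-diffusion.

Since $U-\tilde U=(1+J)\Lambda U$, for large times
$$
\|Z-z(U)\|+\|Z-z(U)\|_\infty\lesssim\|U_x\|\to0. \tag{5.2}
$$
Fix $t_0$ large. For $t\ge t_0$, all states considered below lie in a small compact neighbourhood of the two arcs.

**Lemma 6.** For $t\ge t_0$,
$$
Z_{it}+\lambda_i(Z)Z_{ix}=F_i:=\beta_i(Z)Z_{ixx}+\mathcal R_i,
$$
where
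$$
\int_{T/2}^T\big(\|\mathcal R\|^2+\|Z_x\|_4^4\big)dt\lesssim B .
$$

*Proof.* By (4.1),
$$
\tilde n_t-(\tilde n\tilde q)_x=\tilde n_{xx}+\mathcal C_x,\qquad\tilde q_t=\tilde n_x,\qquad \mathcal C=J(\tilde n_x\tilde q_x)+J^2(\Lambda n\,\Lambda q).
$$
Let $A=|\tilde U_x|+|\tilde U_{xx}|$. Then
$$
\|A\|+\|A\|_\infty\lesssim\|U_x\|\lesssim1,\qquad \|A\|_4^2+\|\mathcal C_x\|\lesssim\|\Lambda U\|_4^2,
$$
$$
|Z_x|\lesssim A,\qquad |Z_{xx}|\lesssim A^2+|\tilde U_{xx}|+|\tilde U_{xxx}|. \tag{5.3}
$$
Write $\equiv$ for equality up to $O(A^2+|\tilde U_{xxx}|+|\mathcal C_x|)$. With coefficients evaluated at $\tilde U$,
$$
\begin{aligned}
Z_{it}+\lambda_iZ_{ix}&\equiv\partial_nz_i\,\big[\tilde n_{xx}+(\beta_i-1)(\tilde n_{xx}+\lambda_i\tilde q_{xx})\big]\\
&=\beta_i\,\partial_nz_i\,(\tilde n_{xx}+\lambda_j\tilde q_{xx})\equiv\beta_iZ_{ixx},
\end{aligned}
$$
because $(\beta_i-1)\lambda_i=\beta_i\lambda_j$. Evaluating $\lambda_i,\beta_i$ at $Z$ instead changes them by $O(A)$. By (5.3), the resulting error has the same form. Now apply Lemma 5. ∎

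From now on, $\lambda_i,\lambda_i',\beta_i,H_i$ are evaluated at $Z$ unless stated otherwise. By (5.1),
$$
(H_i)_t+(\lambda_iH_i)_x=H_i\lambda_i'Z_{ix}+S_i,\qquad S_i=\sum_k(\partial_{z_k}H_i)F_k. \tag{5.4}
$$

**Lemma 7 (one-sided estimate).** At time $T$, there are functions $g_i\ge0$ with
$$
Z_{ix}\le C/T+Cg_i,\qquad\|g_i\|^2\lesssim B .
$$

*Proof.* Drop the index on the coefficients and on $S_i$, and put $\zeta=Z_{ix}/H$. Differentiating the equation of Lemma 6 and using (5.4),
$$
H(\zeta_t+\lambda\zeta_x)=-\zeta(H^2\lambda'\zeta+S)+F_{ix}.
$$
For $T/2<t\le T$, let
$$
k(t)=\frac{K}{t-T/2},\qquad K=\frac{2}{\inf H\lambda'},\qquad g=(\zeta-k)_+,\qquad\Gamma=g\zeta-\tfrac12g^2.
$$
Then $\frac12g\zeta\le\Gamma\le\zeta^2$ and $\Gamma_x=\zeta g_x$. Since $\zeta\in C_tH^1\cap C^1_tL^2$, we may compute
$$
\frac12\frac d{dt}\int Hg^2=\int\Big(\frac{k^2}{K}Hg-H^2\lambda'\zeta\Gamma\Big)-\int\Gamma S-\int g_xF_i .
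$$
The first integral is nonpositive, because $\zeta\Gamma\ge k^2g/2$. For the other two, write
$$
F_i=\beta H\zeta_x+O(|Z_x|^2+|\mathcal R|),
$$
$$
S=\partial_x\Big(\sum_l\beta_l(\partial_{z_l}H)Z_{lx}\Big)+O(|Z_x|^2+|\mathcal R|).
$$
Integrating the first part of $S$ by parts gives
$$
\frac d{dt}\int Hg^2+c\|g_x\|^2\lesssim\int\big(|g_x|+|Z_x|^2\big)\big(|Z_x|^2+|\mathcal R|\big).
$$
Hence $\frac d{dt}\int Hg^2\lesssim\|Z_x\|_4^4+\|\mathcal R\|^2$. Since $\zeta$ is bounded, $g=0$ for $t$ near $T/2$. Lemma 6 finishes the proof. ∎

### 5.2 The upper bound

Put $\hat z_i=z_i(\gamma_i(w_i))$ and $u=Z-\hat z$. Then $0\le\hat z_{ix}\lesssim1/t$. Since $z_i(U^r)=z_i(\gamma_i(w_i^r))$, Lemma 4(c) and (5.2) give
$$
\begin{gathered}
u=z(U)-z(U^r)+u'+u'',\\
\|u'\|+\|u'\|_\infty\lesssim\|U_x\|,\qquad\|u''\|_1\lesssim1,\qquad\|u''\|_\infty\lesssim t^{-1/2}.
\end{gathered} \tag{5.5}
$$
In particular, $\|u\|^2\lesssim e\lesssim1$ and $\|u\|_\infty\lesssim\omega$ on $[T/2,T]$.

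**Lemma 8.** For every large $T$, at least one of the following holds:

(i) $\sigma(T)\le\frac1{10}\sup_{[T/8,T]}\sigma+CT^{-1/2}$.

(ii) $|u(\cdot,T)|\ge c\sigma(T)$ on an interval of length $c\sigma(T)T$.

*Proof.* Let $M=\max_i\|u_i(T)\|_\infty$, attained by $u_i$ at $x_0$. By (5.5), Lemma 5 and $P^2\lesssim B$,
$$
\sigma(T)\lesssim M+B^{1/4}.
$$
For $x<y$, Lemma 7 and $\hat z_{ix}\ge0$ give
$$
u_i(y,T)-u_i(x,T)\le C(y-x)/T+C\sqrt{B(y-x)}.
$$
Move left from $x_0$ if $u_i(x_0,T)>0$, and right otherwise. We find an interval of length $c\min\{MT,M^2/B\}$ on which $|u_i|\ge M/2$.

If the minimum is $M^2/B$, then $\|u\|\lesssim1$ gives $M^4\lesssim B$. If the minimum is $MT$ and $M\ge B^{1/4}$, then (ii) holds. So either (ii) holds or
$$
\sigma(T)\lesssim B^{1/4}\lesssim\omega d^{1/4}+\omega^{1/2}T^{-1/4}.
$$
Since $d\to0$, Young's inequality turns this bound into (i). ∎

We use an elementary iteration. Suppose $\Theta>0$ and $t^{1/2}\Theta(t)$ is nondecreasing. Then
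$$
\sigma(T)\le\tfrac1{10}\sup_{[T/8,T]}\sigma+C\Theta(T)\ \text{ for all large }T\quad\Longrightarrow\quad\sigma\lesssim\Theta. \tag{5.6}
$$
Indeed, $\Theta\le\sqrt8\,\Theta(T)$ on $[T/8,T]$. So the running supremum $\Sigma$ of $\sigma/\Theta$ satisfies $\Sigma\le\frac{\sqrt8}{10}\Sigma+C$.

In case (ii), $\sigma(T)^3T\lesssim\|u\|^2\lesssim1$. Thus (5.6) applies with $\Theta=t^{-1/3}$. This proves the upper bound in Theorem 2.

### 5.3 Optimality

Let $l=(1,\lambda_1(U_+))$ and $\pi(U)=(n-n_+)(q-q_+)$. For $\chi\in C_c^\infty$ and $\ell>0$, put $\varphi=\chi((x-w_2^+t)/\ell)$. Since $l$ is a left eigenvector at $U_+$ with eigenvalue $w_2^+$,
$$
\frac d{dt}\int\varphi\,l\cdot(U-U^r)=-\int\varphi_x\big(\pi(U)-\pi(U^r)\big)+\int\varphi_{xx}(n-n^r)-\int\varphi_xn^r_x. \tag{5.7}
$$
Take
$$
\phi_0=\frac{\eta}{(1+x^2)^{1/4}\log(2+x^2)},\qquad\psi_0=0,
$$
with $\eta>0$ small. Then (1.2) holds. Suppose that $\sigma\lesssim t^{-\alpha}$ for some $\alpha\in(1/3,1/2)$.

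Choose a nonzero $\chi\ge0$ supported in $(1,2)$, and set $\ell=T^{1-\alpha}$. On the support of $\varphi$ we have $U^r=U_+$, so the right side of (5.7) is $O(\sigma^2+\sigma/\ell)$. Also $\hat U_0-U_+\in L^1(0,\infty)$. Integrating over $[0,T]$ gives
$$
\frac{T^{(1-\alpha)/2}}{\log T}\lesssim\ell\sigma(T)+\int_0^T\Big(\sigma^2+\frac\sigma\ell\Big)dt\lesssim T^{1-2\alpha}.
$$
This is impossible for $\alpha>1/3$. Theorem 2 is proved. ∎

## 6. Proof of Theorem 3(a)

**Step 1: the exterior region.** Apply (3.2) with the constant state $U_+$ in place of $\hat U$. Since $U$ is bounded and $n\ge0$, the relative entropy $\eta_+$ is comparable to $|U-U_+|^2$. Its flux is bounded in absolute value by $L_0\eta_+$, for some $L_0>\max|w_i^\pm|$.

Test with $\chi((x-L_0t)/r)$, where $\chi$ is smooth and nondecreasing, zero on $(-\infty,1]$, and one on $[2,\infty)$. The transport terms have a favourable sign. The diffusion term is $O(r^{-2})$, since $\|U-U^r\|\lesssim1$. Thus
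$$
\int_{x>L_0t+2r}|U-U_+|^2\lesssim\int_{x>r}|U_0-U_+|^2+\frac t{r^2}.
$$
The integral on the right is $o(1/r)$, by the hypothesis on $W_0$ and the decay of the profile's tails. The left half-line is symmetric. Set $L=2L_0$ and $r=\varrho/4$. For $t\ge1$ and $\varrho\ge Lt$, we obtain
$$
\int_{|x|>\varrho}|U-U^r|^2\lesssim\frac1\varrho,\qquad\int_{\varrho<|x|<2\varrho}|U-U^r|\lesssim1 . \tag{6.1}
$$
For fixed $t$, the second integral tends to zero as $\varrho\to\infty$.

**Step 2: almost conserved densities.** Put
$$
\rho_i=H_iu_i,\qquad\tilde\lambda_i=\lambda_i-\tfrac12\lambda_i'u_i.
$$
After increasing $t_0$, we have $\tilde\lambda_1<0<\tilde\lambda_2$. From $\hat z_{it}+w_i\hat z_{ix}=0$, Lemma 6 and (5.4),
$$
\rho_{it}+(\lambda_i\rho_i)_x=H_i\lambda_i'u_iu_{ix}+H_i(\lambda_i'u_i-\lambda_i+w_i)\hat z_{ix}+u_iS_i+H_iF_i .
$$
The first term on the right equals $(\frac12\lambda_i'u_i\rho_i)_x+O(|u|^2|Z_x|)$. For the second, Taylor's formula gives
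$$
\lambda_i(Z)-\lambda_i(\hat z)=\lambda_i'u_i+O(|u_j|+|u|^2),
$$
and $|\lambda_i(\hat z)-w_i|\hat z_{ix}\lesssim\mathcal I$. Comparing $H_iF_i$ with $(\beta_i\rho_{ix})_x$, we obtain
$$
\big|\rho_{it}+(\tilde\lambda_i\rho_i)_x-(\beta_i\rho_{ix})_x\big|\lesssim\hat z_{ix}|\rho_j|+\mathcal S, \tag{6.2}
$$
where
$$
\mathcal S=|u|^2(|Z_x|+|\hat z_x|)+|u||Z_{xx}|+|\mathcal R|+|Z_x|^2+|\hat z_x|^2+|\hat z_{xx}|+\mathcal I .
$$
Define
$$
\mathcal F(t)=\frac1t+\int_{|x|\le2Lt}\mathcal S+\frac1t\int_{Lt\le|x|\le2Lt}|u| .
$$
We claim that
$$
\int_{T/2}^T\mathcal F\,dt\lesssim TB^{1/2}. \tag{6.3}
$$
Note that $TB^{1/2}\ge1$. The contributions are as follows.

* The first term of $\mathcal S$ contributes at most $C\omega(eT)^{1/2}\le CTB^{1/2}$.
* By Lemma 5, $|u||\tilde U_{xx}|$ contributes $O(1+(TP)^{1/2})=O(TB^{1/2})$.
* By Cauchy–Schwarz on a region of area $O(T^2)$, the terms $\mathcal R$, $A^2$ and $\tilde U_{xxx}$ contribute $O(TB^{1/2})$. With (5.3), this accounts for $|u||Z_{xx}|+|\mathcal R|+|Z_x|^2$.
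* The remaining terms contribute $O(1)$, by Lemma 4(b), (5.5), (6.1) and $\int_{T/2}^T\|U_x\|^2dt\lesssim1$.

**Step 3: an $L^1$ estimate.** Let $c_*=\frac12\min\{|w_1^+|,w_2^-\}$, $I_2=[c_*,L]$, $I_1=-I_2$, and $\xi=x/t$. Monotonicity and the $L^1$ bound in Lemma 4(c) give $\int_{\xi\notin I_i}\hat z_{ix}\,dx\lesssim1/t$.

Let $0\le a\in C_c^2(-2L,2L)$. Applying Kato's inequality to (6.2) yields
$$
\frac d{dt}\int a(\xi)|\rho_i|\le\frac1t\int_{|\xi|\le L}\Big(a'(\xi)(\tilde\lambda_i-\xi)|\rho_i|+C_1a(\xi)\mathbf 1_{I_i}(\xi)|\rho_j|\Big)dx+C_a\mathcal F. \tag{6.4}
$$
Here the diffusion term was bounded by
$$
\int|(\beta_i\partial_xa(\xi))_x||\rho_i|\lesssim t^{-3/2}\|u\|+t^{-1}\|Z_x\|\|u\|\lesssim t^{-1}.
$$
The constant $C_1$ is independent of $a$. The term containing it is absent when $\delta_i=0$.

Choose $a_1=1$ on $[-L,0]$, nondecreasing on $[0,L]$, with $a_1'\ge C_1/c_*$ on $I_2$. Put $a_2(\xi)=a_1(-\xi)$. Then $a_j=1$ on $I_j$, and
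$$
a_i'(\xi)(\tilde\lambda_i-\xi)\le-C_1\mathbf 1_{I_j}(\xi)\qquad(|\xi|\le L).
$$
So the coupling terms are absorbed, whatever the wave strengths, and $m=\sum_i\int a_i(\xi)|\rho_i|$ satisfies $m'\lesssim\mathcal F$. Put $m^*(T)=1+\sup_{[t_0,T]}m$. By (6.3),
$$
m^*(T)\le m^*(T/2)+CTB^{1/2}. \tag{6.5}
$$

**Step 4: bootstrap.** Consider case (ii) of Lemma 8. If at least half of the interval lies in $|x|\le LT$, then $\sigma(T)^2T\lesssim m(T)$. Otherwise, (5.5), (6.1) and $\|U_x\|^2\lesssim\omega^2\lesssim T^{-2/3}$ give
$$
\sigma(T)^3T\lesssim\int_{|x|>LT}|u|^2\lesssim T^{-1/2}.
$$
Hence (5.6) applies with $\Theta=(m^*/t)^{1/2}$, and
$$
T\omega^2\lesssim m^*,\qquad TB^{1/2}\lesssim1+m^*d^{1/2}+(m^*e)^{1/2}. \tag{6.6}
$$
Recall that $d\to0$ and $e\lesssim1$. For every $\nu>0$, (6.5) and (6.6) give $m^*(T)\le2^\nu m^*(T/2)+C_\nu$ for large $T$. Thus $m^*\lesssim T^\nu$ for every $\nu>0$.

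By (5.5) and (6.6), $\int_{|x|\le Lt}|U-U^r|\lesssim m^*(t)$. Together with (6.1), this gives
$$
\|U-U^r\|^2\lesssim t^{-1/2}(m^*)^{3/2},\qquad e\lesssim T^{-1/2}(m^*)^{3/2}.
$$
Now (3.6) gives $d\lesssim T^{-1/(4\theta)}$. Taking $\nu$ small, we conclude from (6.6) that $TB^{1/2}\lesssim1$. Then (6.5) gives $m^*\lesssim\log T$. Also $P\le B/\omega^2\lesssim1/T$. We have proved
$$
\sigma^2\lesssim\frac{\log t}t,\qquad\|U-U^r\|^2\lesssim\frac{(\log t)^{3/2}}{t^{1/2}},\qquad\|U_x\|^2\lesssim\frac1t,\qquad\int_{T/2}^T\mathcal F\,dt\lesssim1. \tag{6.7}
$$
This includes (a). ∎

## 7. The lower bounds in Theorem 3

The symmetry $(n,q)(x)\mapsto(n,-q)(-x)$ exchanges the two families. We may therefore assume $\delta_2>0$.

### Proof of (b)

Suppose $\sigma=o(t^{-1/2})$. Integrate (5.7) over $[T,2T]$, with $\ell=\sqrt T$ and $\chi(0)=1$. On the support of $\varphi$ we have $|U^r-U_+|\lesssim T^{-1/2}$. So every term except the last contributes $o(1)$.

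The last term tends to $-(\log2)\,dn/dw$, where the derivative is taken along $\gamma_2$ at $w_2^+$. This is nonzero, a contradiction. ∎

### Proof of (c)

Now $\delta_1=0$. We show that the $2$-fan emits $1$-waves of total mass of order $\log T$, and that this mass stays in an interval of length $O(\sqrt{T\log T})$. This is the mechanism behind the upper bounds of [7].

**Step 1: the emission rate.** Put
$$
v=z_1(U)-z_1(U_-),\qquad\rho(U)=H_1(U)v,\qquad\tilde\lambda=\lambda_1(U)-\tfrac12\lambda_1'(U)v .
$$
Since $z_1$ is constant on $\gamma_2$, we have $|v|\lesssim|U-U^r|$. By (1.1) and (5.1), for $t\ge t_0$,
$$
\rho_t+(\tilde\lambda\rho)_x=\rho_n(U)\,n_{xx}+O(v^2|U_x|), \tag{7.1}
$$
where $\rho_n=\partial\rho/\partial n$. Along $\gamma_2$,
$$
\rho_n=-\tfrac32\lambda_2^{-1/4}(\lambda_2-\lambda_1)^{-1/2},\qquad\frac{d\rho_n}{dw}=\frac{-\rho_n}{\lambda_2-\lambda_1}>0,\qquad\frac{dn}{dw}>0 .
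$$
Thus $\mathcal Q(U):=(\rho_n(U))_x\,n_x$ satisfies
$$
\mathcal Q(U^r)\ge0,\qquad\int\mathcal Q(U^r)\,dx=\frac\kappa t,\qquad\kappa>0.
$$
Since $\mathcal Q$ is quadratic in $U_x$ with smooth coefficients,
$$
\int_{T/2}^T\|\mathcal Q(U)-\mathcal Q(U^r)\|_1dt\lesssim\omega+d^{1/2}.
$$
By Section 6, this is summable over dyadic $T$.

**Step 2: little transversal mass remains near the fan.** Use (6.4) with $i=1$ and $a(\xi)=\xi_+^3$ on $[-L,L]$. There is no coupling term, and $\tilde\lambda_1<0$. So $m_+=\int a(\xi)|\rho_1|$ satisfies
$$
m_+'\le-3m_+/t+C\mathcal F .
$$
The last bound in (6.7) gives $m_+\lesssim1$. By (5.5) and (6.7),
$$
\int_{c_*t}^{Lt}|\rho|\,dx\lesssim1. \tag{7.2}
$$

**Step 3: confinement.** Let $\lambda_*=\lambda_1(U_-)$ and $\ell=K\sqrt{T\log T}$, with $K\ge1$ to be chosen. Put $\varphi=\chi((x-\lambda_*t)/\ell)$, where $\chi$ is smooth, $0\le\chi\le1$, $\chi=1$ on $[-1,1]$, and $\operatorname{supp}\chi\subset[-2,2]$. By (7.1),
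$$
\frac d{dt}\int\varphi\rho=-\int\varphi\,\mathcal Q(U)+\int\varphi_x(\tilde\lambda-\lambda_*)\rho-\int\varphi_x\rho_nn_x+O\Big(\int v^2|U_x|\Big).
$$
We integrate the four terms on the right over $[t_0,T]$, with constants independent of $K$. For $t>t_1:=2\ell/|\lambda_*|$, the support of $\varphi$ lies in $x<0$, where $U^r=U_-$.

*First term.* For large $T$, we have $\varphi=1$ on the fan whenever $t\le\sqrt T$. By Step 1, this term contributes at most $-\frac\kappa2\log T+C$.

*Second term.* On $x\le c_*t$ we have $|\tilde\lambda-\lambda_*|\lesssim|U-U^r|$. By (6.7), this region contributes at most
$$
\frac C\ell\int_{t_0}^T\|U-U^r\|^2dt\le\frac CK\log T .
$$
The region $x>c_*t$ matters only for $t\le t_1$. The part of $\operatorname{supp}\varphi_x$ with $x>Lt$ lies in $[2\ell/3,2\ell]$. So (7.2) and (6.1) bound the contribution of $x>c_*t$ by $Ct_1/\ell\lesssim1$.

*Third term.* For $t\le t_1$, it is $O((\ell t)^{-1/2})$ by Cauchy–Schwarz. For $t>t_1$, write $\rho_n(U)=\rho_n(U_-)+O(|U-U^r|)$ and integrate the constant part by parts. This gives the bound
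$$
C\ell^{-1}\big(\sigma+\|U-U^r\|\|U_x\|\big)\lesssim\ell^{-1}\sqrt{(\log t)/t}.
$$
The total contribution is $O(1)$.

*Fourth term.* By (6.7), it is $O(t^{-5/4}(\log t)^{5/4})$, which is integrable.

Finally, the remark after (6.1) shows, by summing over dyadic shells, that $\int\varphi\rho\,dx=o(\log T)$ at $t=t_0$. Therefore
$$
\int\varphi\rho\,dx\Big|_{t=T}\le-\Big(\frac\kappa2-\frac CK-o(1)\Big)\log T .
$$
Fix $K$ with $C/K\le\kappa/4$. The left side has absolute value at most $C\ell\sigma(T)$. Hence $\sigma(T)\gtrsim\sqrt{(\log T)/T}$ for all large $T$. ∎
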